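\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\PRA}{\mathsf{PRA}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\BSig}{\mathsf{B}\Sigma^0}
\newcommand{\ISig}{\mathsf{I}\Sigma}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\Jcut}{\mathsf{J}}
\newcommand{\Lg}{\mathrm{Lg}}
\newcommand{\Lv}{\mathrm{Leaves}}
\newcommand{\Cod}{\mathrm{Cod}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{statement}{Statement}
\newtheorem*{question}{Question}

\title{Tree partitions and proof speedup\\ for finitistically reducible Ramsey theorems}
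\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Hou\'erou and Patey used a partition theorem for trees to show that Ramsey's theorem for pairs shortens proofs of $\forall\Sigma^0_3$-sentences at most polynomially. We use the same idea to show that other Ramsey-type theorems behave very differently. The thin set theorem for triples and four colors is $\forall\Sigma^0_3$-conservative over $\RCA_0+\BSig_2$, but has non-elementary speedup over it, even for $\Sigma_1$-sentences. With infinitely many colors the speedup disappears. For the statement reducing every $k$-coloring of pairs to $h(k)$ colors, the speedup is polynomial if $h(k)\geq k^{\varepsilon}$, non-elementary if $h$ is logarithmic, and exceeds any given computable function if $h$ grows slowly enough. In particular, some Ramsey-type theorem is conservative over primitive recursive arithmetic, although primitive recursive arithmetic cannot prove this.
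\end{abstract}

\section{Introduction}

A conservation theorem says that a principle can be removed from the proofs of certain sentences. It does not say at what cost. If the proofs grow only polynomially, the principle is a convenience. If they grow faster than every tower of exponentials of fixed height, the principle has \emph{non-elementary speedup}, and some theorems of the base theory have feasible proofs only with its help. The distinction matters for Simpson's partial realization of Hilbert's program~\cite{simpson}, where a theory is called \emph{finitistically reducible} if it is $\Pi_2$-conservative over primitive recursive arithmetic ($\PRA$).

Over $\RCA_0$, the cost has so far turned out to be low. Avigad~\cite{avigad} showed that weak K\"onig's lemma can be removed in polynomial time. Patey and Yokoyama~\cite{py} proved that Ramsey's theorem for pairs and two colors ($\RT^2_2$) is finitistically reducible, and asked whether it shortens proofs significantly. Ko{\l}odziejczyk, Wong and Yokoyama~\cite{kwy} showed that it does not: $\RCA_0$ polynomially simulates $\WKL_0+\RT^2_2$ for $\forall\Sigma^0_2$-sentences. Le Hou\'erou and Patey~\cite{lp} extended this to $\forall\Sigma^0_3$-sentences over $\RCA_0+\BSig_2$.

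Non-elementary speedups are known for $\ISig_1$ over $\PRA$~\cite{ci}, and for $\RT^2_2$ and its cohesive version over the weaker theory $\RCA_0^*$~\cite{kwy,ks}. In each of these examples the base theory lacks $\Sigma_1$-induction. To our knowledge, the general form of the question of Patey and Yokoyama has remained open.

\begin{question}
Can a finitistically reducible Ramsey-type theorem have superpolynomial speedup over $\RCA_0$? If so, how large can the speedup be?
\end{question}

We answer both parts. Let $\RT^e_{k,\ell}$ state that every $k$-coloring of $e$-tuples takes at most $\ell$ colors on some infinite set. The thin set theorem $\TS^e_k$ is $\RT^e_{k,k-1}$, and $\TS^e$ is its version with infinitely many colors. Let $w_j$ be the number of order types of $j$-tuples of integers, with repetitions allowed, so that $w_1=1$, $w_2=3$ and $w_3=13$. Write $2_m$ for a tower of $m$ twos.

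\begin{maintheorem}\label{main1}
Let $e\geq 3$ and $k>\ell\geq w_{e-1}$. For instance, $\RT^e_{k,\ell}$ may be $\TS^3_4$.
\begin{itemize}
\item[(a)] $\WKL_0+\RT^2_2+\RT^e_{k,\ell}$ is $\forall\Sigma^0_3$-conservative over $\RCA_0+\BSig_2$.
\item[(b)] There are $\varepsilon>0$ and $\Sigma_1$-sentences $\sigma_m$ which have proofs of size polynomial in $m$ in $\RCA_0+\RT^e_{k,\ell}$, but no proof of size less than $(2_m)^{\varepsilon}$ in $\WKL_0+\RT^2_2$.
\item[(c)] $\RCA_0+\BSig_2$ polynomially simulates $\WKL_0+\RT^2_2+\TS^e$ for $\forall\Sigma^0_3$-sentences.
\end{itemize}
\end{maintheorem}

The theory $\RCA_0+\BSig_2$ is finitistically reducible and is contained in $\WKL_0+\RT^2_2$. Thus (a) and (b) answer the first part of the question.

Polynomial and tower-like growth are the two rates usually met in conservation theorems (see the discussion in~\cite[Section 7]{pakhomov}). Much larger rates occur already for pairs. Call a function $h$ on the positive integers \emph{slow} if it is primitive recursive and unbounded, and $\RCA_0$ proves that it is nondecreasing with $1\leq h(k)\leq k$. Let $\RT^2_h$ be $\forall k\geq 1\,\RT^2_{k,h(k)}$, and let $H(y)=\max\{k:h(k)\leq y\}$.

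\begin{maintheorem}\label{main2}
Let $h$ be slow.
\begin{itemize}
\item[(a)] $\WKL_0+\RT^2_2+\RT^2_h$ is $\forall\Sigma^0_3$-conservative over $\RCA_0+\BSig_2$.
\item[(b)] If $\RCA_0\vdash\forall k\geq 1\,(h(k)^d\geq k)$ for some standard $d$, then it is polynomially simulated by $\RCA_0+\BSig_2$ for $\forall\Sigma^0_3$-sentences.
\item[(c)] There are $\varepsilon>0$ and $\Pi_2$-sentences $\tau_m$ which have proofs of size polynomial in $m$ in $\RCA_0+\RT^2_h$, but no proof of size less than $\bigl(\log^*H^{(2_m)}(m)\bigr)^{\varepsilon}$ in $\WKL_0+\RT^2_2$.
\end{itemize}
\end{maintheorem}

For $h(k)=\max(1,\lfloor\log_2k\rfloor)$, the bound in (c) is at least $(2_m)^\varepsilon$. Slower functions give the following.

\begin{corollary}\label{cor:main}
For every total computable function $F$, there is a slow $h$ such that, for all large $m$, every $\RCA_0$-proof of $\tau_m$ has size greater than $F(m)$. If $h$ is the inverse Ackermann function, then $\RCA_0+\RT^2_h$ is $\Pi_2$-conservative over $\RCA_0$, but $\PRA$ does not prove that it is.
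\end{corollary}

The upper bounds come from the central idea of Le Hou\'erou and Patey~\cite[Proposition 3.26]{lp}. They view a large set as a tree, and trim a regular tree until the color of two leaves depends only on the level at which they split. We take this property as the induction hypothesis, for tuples of any size and for trees whose branching grows from left to right. A Ramsey problem about large sets then becomes a finite Ramsey problem about the levels of the tree.

The speedups come from running this reduction backwards. The growth rate of the finite problem becomes a closure property of a definable cut. Ko{\l}odziejczyk, Wong and Yokoyama~\cite{kwy} obtained their speedup over $\RCA_0^*$ from a cut closed under exponentiation, and we follow that strategy with a different cut.

Section~\ref{sec:largeness} recalls the statements and the notion of largeness. Section~\ref{sec:combinatorics} proves the partition theorem and the resulting bounds. Section~\ref{sec:conservation} derives conservation and polynomial simulation, and Section~\ref{sec:speedup} proves the lower bounds on proof size.

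\subsection{Notation}

We write $\NN$ for the integers of the theory under discussion, and say \emph{standard} for those of the meta-theory. An integer $k$ is identified with $\{0,\dots,k-1\}$, and $[X]^e$ is the set of $e$-element subsets of $X$. For nonempty finite sets, $E<F$ means $\max E<\min F$. We let $2_0=1$ and $2_{m+1}=2^{2_m}$. The least $j$ with $2_j\geq N$ is $\log^*N$, and $H^{(j)}$ is the $j$th iterate of $H$. A $\forall\Sigma^0_n$-sentence has the form $\forall A\,\varphi(A)$ with $\varphi\in\Sigma^0_n$.

The \emph{size} of a proof is its number of symbols in a fixed Hilbert-style calculus. Every theory whose proof sizes we compare is finitely axiomatizable, and we fix a finite axiomatization of each. A theory $T_1$ \emph{polynomially simulates} $T_0$ for a class of sentences if $T_0$-proofs of these sentences can be turned into $T_1$-proofs in polynomial time.

\section{Ramsey-type statements and largeness}\label{sec:largeness}

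\subsection{Thin sets}

\begin{statement}[Achromatic Ramsey theorem]
$\RT^e_{k,\ell}$: for every $f:[\NN]^e\to k$, there are an infinite set $Y$ and a set $C\subseteq k$ of size at most $\ell$ such that $f([Y]^e)\subseteq C$.
\end{statement}

\begin{statement}[Thin set theorem]
$\TS^e$: for every $f:[\NN]^e\to\NN$, there are an infinite set $Y$ and a color $p\notin f([Y]^e)$.
\end{statement}

The thin set theorem is due to Friedman (see~\cite{cghj}), and its versions with finitely many colors were studied by Dorais et al.~\cite{dorais}. Wang~\cite{wang} proved that $\TS^e$ does not imply arithmetical comprehension, and neither does $\RT^e_{k,\ell}$ for large $\ell$. Cholak and Patey~\cite{cp} determined the exact threshold for cone avoidance. Miyata and Yokoyama~\cite{my} derived bounding principles from the versions with arbitrarily many colors.

Throughout, $\Psf$ denotes one of $\RT^e_{k,\ell}$, $\TS^e$ and $\RT^2_h$, with $e$, $k$ and $\ell$ standard in the first two.

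\subsection{Largeness$(\theta)$}

Fix a $\Delta^0_0$-formula $\theta(x,y,z)$, possibly with parameters. All the finite sets whose largeness we consider have minimum at least~$3$.

\begin{definition}[Le Hou\'erou, Levy Patey and Yokoyama~\cite{lpy}]
Two finite sets $E<F$ are \emph{$\theta$-apart} if $\forall x<\max E\ \exists y<\min F\ \forall z<\max F\ \theta(x,y,z)$.

A finite set is \emph{$\omega^0$-large$(\theta)$} if it is nonempty. A finite set $X$ is \emph{$\omega^{n+1}$-large$(\theta)$} if $X\setminus\{\min X\}$ contains $\min X$ pairwise $\theta$-apart $\omega^n$-large$(\theta)$ sets $X_0<X_1<\cdots$, which we call \emph{blocks}.
\end{definition}

When $\theta$ is always true, this is the $\omega^n$-largeness of Ketonen and Solovay~\cite{ketonen}. Every $\omega^n$-large$(\theta)$ set is $\omega^n$-large. We use the following facts, of which the first two are immediate.
\begin{itemize}
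\item[(L1)] Apartness passes to nonempty subsets. Largeness$(\theta)$ passes to supersets and to smaller exponents.
\item[(L2)] An $\omega^n$-large set has more than $n$ elements. Hence an $\omega^{n+1}$-large$(\theta)$ set has at least three blocks, and the second has minimum greater than $n+1$.
\item[(L3)] For every primitive recursive $g$, there is a standard $c$ such that $\ISig_1$ proves $\max X>g(\min X)$ for every $\omega^c$-large $X$~\cite{ketonen}.
\item[(L4)] For every standard $n$, the theory $\RCA_0+\BSig_2+\forall x\exists y\forall z\,\theta$ proves that there is an $\omega^n$-large$(\theta)$ set~\cite{lpy}.
\end{itemize}

\begin{definition}
An \emph{instance} of $\RT^e_{k,\ell}$ on a finite set $X$ is a coloring $f:[X]^e\to k$, provided that $k\leq\min X$. A \emph{solution} is a set $Y\subseteq X$ on which $f$ takes at most $\ell$ colors. The instances of $\RT^2_h$ are those of all the $\RT^2_{k,h(k)}$. An instance of $\TS^e$ is a coloring $f:[X]^e\to\NN$, and a solution is a set $Y\subseteq X$ on which $f$ omits some color $p<\min Y$.

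The set $X$ is \emph{$\Psf$-$\omega^n$-large$(\theta)$} if every instance of $\Psf$ on $X$ has an $\omega^n$-large$(\theta)$ solution.
\end{definition}

Figure~\ref{fig:bounds} summarizes the bounds and their consequences.

\begin{figure}[htbp]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
$\Psf$ & Exponent sufficient for $\omega^n$ & Speedup\\ \hline
$\RT^2_2$ & $8n+O(1)$ & polynomial~\cite{kwy,lp}\\ \hline
$\TS^e$ & polynomial in $n$ & polynomial\\ \hline
$\RT^e_{k,\ell}$, $e\geq3$, $k>\ell\geq w_{e-1}$ & a finite Ramsey number & non-elementary\\ \hline
$\RT^2_h$ & $4nH(2n)+O(1)$ & depends on $h$\\ \hline
\end{tabular}
\caption{Bounds for $\Psf$-$\omega^n$-largeness$(\theta)$, and speedup over $\RCA_0+\BSig_2$.}
\label{fig:bounds}
\end{figure}

\section{Combinatorics of largeness$(\theta)$}\label{sec:combinatorics}

The arguments of this section take place in $\RCA_0$. Each induction is on a universal statement about finite objects whose matrix is primitive recursive in the parameters of~$\theta$.

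\subsection{Wide trees}

Let $g$ be an increasing primitive recursive function with $g(x)\geq x$.

\begin{definition}
A \emph{$g$-tree of height $0$} is a single integer. A \emph{$g$-tree of height $N+1$} consists of an integer $x$, its \emph{root}, followed by $g(x)$ pairwise $\theta$-apart $g$-trees $T_0<\dots<T_{g(x)-1}$ of height $N$, with $x<T_0$. Here a tree is identified with its set of nodes.

A $g$-tree is \emph{wide} if $g(g(p))<y$ for all nodes $p<y$. A \emph{trimming} of a $g$-tree keeps the root, and keeps exactly $x$ children of each retained node $x$ of positive height.
\end{definition}

The nodes of height $0$ are the \emph{leaves}. Note that a $g$-tree of height $N$ is $\omega^N$-large$(\theta)$.

\begin{lemma}\label{lem:wide}
There is a standard $c$ such that every $\omega^{2N+c}$-large$(\theta)$ set $X$ contains a wide $g$-tree of height $N$ whose root exceeds $g(g(\min X))$.
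\end{lemma}
\begin{proof}
Take $c$ from (L3) for $g\circ g$, and argue by induction on $N$. For $N=0$, take $\max X$.

Let $X$ be $\omega^{2N+c+2}$-large$(\theta)$, with first blocks $Y_0<Y_1<Y_2$. Put $x=\max Y_0$, so that $x>g(g(\min X))$. We have $\min Y_2>\max Y_1>g(x)$. Thus $Y_2$ has at least $g(x)$ blocks $Z_0<Z_1<\cdots$, each $\omega^{2N+c}$-large$(\theta)$. The induction hypothesis gives a wide $g$-tree $T_i\subseteq Z_i$ of height $N$ whose root exceeds $g(g(\min Z_i))$. These trees are pairwise $\theta$-apart by (L1). Together with the root $x$, the first $g(x)$ of them form the required tree.
\end{proof}

\subsection{Partition theorem for wide trees}

For distinct leaves $y$ and $z$, let $\delta(y,z)$ be the height of their lowest common ancestor. The \emph{pattern} of a set of leaves $y_1<\dots<y_j$ is the sequence
\[
\bigl(\delta(y_1,y_2),\dots,\delta(y_{j-1},y_j)\bigr).
\]

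Fix a standard $e\geq1$. Let $\pi(u)=eu^e$, which bounds the number of patterns of nonempty sets of size at most $e$ in a tree of height at most $u$, for $u\geq1$. Let $\kappa(u)=u+ue\pi(u)$. By the finite Ramsey theorem, we can choose $g$ so that $\ISig_1$ proves the following for all $u\geq3$.
\begin{itemize}
\item[(G1)] $g(u)\geq u^{(\kappa(u)+1)^e}$.
\item[(G2)] For every coloring of the subsets of $g(u)$ of size at most $e$ with $(u+1)^{\pi(u)^e}$ colors, there is a set of size $u$ on which the color of a subset depends only on its size.
\end{itemize}

\begin{proposition}\label{prop:partition}
Let $T$ be a wide $g$-tree of height $N$ with root $x$, and let $N,r\leq x$. Let $f$ color the nonempty subsets of $\Lv(T)$ of size at most $e$ with $r$ colors. Then $T$ has a trimming $S$ such that, on $\Lv(S)$, the color of a set depends only on its pattern.
\end{proposition}
\begin{proof}
We argue by induction on $N$, the case $N=0$ being trivial. Let $T_0<\dots<T_{m-1}$ be the subtrees at the children of $x$, where $m=g(x)$.

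We define trimmings $S_i$ of $T_i$ from right to left, as in~\cite[Lemma 3.27]{lp}. Once $S_j$ is defined, we choose one \emph{representative} subset of $\Lv(S_j)$ for each pattern of a set of size at most $e$ that occurs there. Let $R_j$ be the union of these representatives, so that $|R_j|\leq e\pi(x)$.

Suppose that $S_j$ is defined for all $j>i$, and put
\[
P_i=\bigcup_{j<i}\Lv(T_j)\cup\bigcup_{j>i}R_j .
\]
Color a nonempty set $E\subseteq\Lv(T_i)$ of size at most $e$ by the list $f_i(E)$ of the values $f(E\cup Q)$, for $Q\subseteq P_i$ with $|E\cup Q|\leq e$.

Let $p$ be the node of $T$ immediately preceding the root of $T_i$, and let $u=g(p)$. Then $u$ bounds $p$, $x$, $m$ and $r$, so $|P_i|\leq\kappa(u)$. By (G1), the values of $f_i$ can be coded below $g(u)$. Since $T$ is wide, $g(u)$ is less than the root of $T_i$. The induction hypothesis therefore gives a trimming $S_i$ on which $f_i$ depends only on the pattern.

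Now let $E\subseteq\bigcup_i\Lv(S_i)$ have size at most $e$, and call the nonempty sets $E\cap S_i$ its \emph{components}. Replace the components by their representatives, one at a time, from right to left. When the component in $S_i$ is replaced, the rest of the set lies in $P_i$, so the color does not change. Hence $f(E)$ depends only on the set $I$ of indices of the components and on their patterns.

Color each $I\subseteq m$ of size at most $e$ by the resulting partial function from $|I|$-tuples of patterns to $r$. By (G2), there are $x$ indices on which this function depends only on $|I|$. Let $S$ consist of the root and the corresponding trees $S_i$. Cutting the pattern of a set $E\subseteq\Lv(S)$ at the entries equal to $N$ gives the list of the patterns of its components. So the pattern of $E$ determines $f(E)$.
\end{proof}

The next lemma recovers a large set from any sufficiently large set of levels.

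\begin{lemma}\label{lem:levels}
Let $S$ be a trimming of a $g$-tree of height $N$, and let $D\subseteq\{1,\dots,N\}$ have at least $2n$ elements. There is an $\omega^n$-large$(\theta)$ set $Y\subseteq\Lv(S)$ such that $\delta(y,z)\in D$ for all distinct $y,z\in Y$.
\end{lemma}
\begin{proof}
We argue by induction on $n$. For $n=0$, take one leaf. For $n>0$, let $d>d'$ be the two largest elements of $D$, and choose a node of height $d$. Let $y$ be a leaf below its first child. Let $v$ be a node of height $d'$ at or below its second child. Then $v>y$, so $v$ has more than $y$ children in $S$.

Apply the induction hypothesis to the subtree at each child of $v$, with the set $D\setminus\{d,d'\}$. This gives more than $y$ pairwise $\theta$-apart $\omega^{n-1}$-large$(\theta)$ sets. Their union with $\{y\}$ is as required.
\end{proof}

\begin{theorem}\label{thm:reduction}
For every standard $e\geq1$, there is a standard $c$ such that $\RCA_0$ proves the following. Let $X$ be $\omega^{2N+c}$-large$(\theta)$, let $r\leq\min X$, and let $f:[X]^e\to r$. There is a function $\hat f:\{1,\dots,N\}^{e-1}\to r$ such that, whenever $D\subseteq\{1,\dots,N\}$ and $|D|\geq2n$, some $\omega^n$-large$(\theta)$ set $Y\subseteq X$ satisfies
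\[
f([Y]^e)\subseteq\hat f(D^{e-1}).
\]
\end{theorem}
\begin{proof}
Let $c$ exceed the constant of Lemma~\ref{lem:wide} by one. By (L2) and that lemma, the second block of $X$ contains a wide $g$-tree of height $N$ whose root is at least $N$ and $r$. Extend $f$ by $0$ to smaller sets and apply Proposition~\ref{prop:partition}. Let $\hat f$ send each pattern occurring in the trimming to its color, and every other sequence to $0$. Then apply Lemma~\ref{lem:levels}.
\end{proof}

\subsection{Bounds for Ramsey-type statements}

\begin{proposition}\label{prop:bounds}
Let $n\geq1$. Every $\omega^B$-large$(\theta)$ set is $\Psf$-$\omega^n$-large$(\theta)$, provably in $\RCA_0$, in each of the following cases. Here $c$ is the constant of Theorem~\ref{thm:reduction}.
\begin{itemize}
\item[(a)] $\Psf=\RT^2_2$ and $B=8n+c$.
\item[(b)] $\Psf=\RT^2_h$ and $B=4nK+c$, where $K\geq1$ and $h(K+1)\geq2n$.
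\item[(c)] $\Psf=\TS^e$ and $B=4n+c+(2n)^{e-1}+3$.
\item[(d)] $\Psf=\RT^e_{k,\ell}$ with $\ell\geq w_{e-1}$, the integer $n$ is standard, and $B$ is a sufficiently large standard integer.
\end{itemize}
\end{proposition}
\begin{proof}
In each case we choose $N$, obtain $\hat f$ from Theorem~\ref{thm:reduction}, and choose a set $D$ of size $2n$.

(a) Take $N=4n$, and choose $D$ so that $\hat f$ is constant on it.

(b) Take $N=2nK$, and let $k$ be the number of colors. If $k\leq K$, choose $D$ so that $\hat f$ is constant on it. If $k>K$, then $h(k)\geq2n$, and any $D$ will do.

(c) Take $N=2n$ and $r=N^{e-1}+2$. Pass to the second block, whose minimum exceeds $r$, and apply the theorem to $\min(f,r-1)$. The function $\hat f$ has at most $r-2$ values, so it misses some $p<r-1$. With $D=\{1,\dots,N\}$, the coloring $f$ omits $p$ on $Y$.

(d) By the finite Ramsey theorem, there is a standard $N$ such that every $\hat f:\{1,\dots,N\}^{e-1}\to k$ has a set $D$ of size $2n$ on which its value depends only on the order type of its argument. Then $|\hat f(D^{e-1})|\leq w_{e-1}$. Take $B=2N+c$.
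\end{proof}

Case (a) gives a linear bound, where~\cite{lpy} had an exponential one and~\cite{lp} a polynomial one.

\section{Conservation and polynomial simulation}\label{sec:conservation}

The first proposition is the usual construction of a semi-regular cut, in the form used in~\cite{py,lpy}. We give the proof because $\RT^2_h$ quantifies over the number of colors.

\begin{proposition}\label{prop:conservation}
Suppose that for every standard $n$ there is a standard $B$ such that $\RCA_0$ proves that every $\omega^B$-large$(\theta)$ set is $\Psf$-$\omega^n$-large$(\theta)$, for each $\theta$. Then $\WKL_0+\RT^2_2+\Psf$ is $\forall\Sigma^0_3$-conservative over $\RCA_0+\BSig_2$.
\end{proposition}
\begin{proof}
Take a $\forall\Sigma^0_3$-sentence that $\RCA_0+\BSig_2$ does not prove, and write its negation as $\exists A\,\forall x\exists y\forall z\,\theta$. Let $(M,\mathcal S)$ be a countable nonstandard model of $\RCA_0+\BSig_2$ in which some $A\in\mathcal S$ witnesses this negation.

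Call an $M$-finite set \emph{good} if it is $\omega^a$-large$(\theta)$ for some nonstandard $a$. By (L4) and overspill, there is a good set. Each good set $X$ has a good subset $X'$ meeting any one of the following requirements.
\begin{itemize}
\item[(i)] $\min X'>\min X$, and $\forall x\leq\min X\,\exists y<\min X'\,\forall z<\max X'\,\theta$. Take the second block of $X$.
\item[(ii)] The interval $[\min X',\max X']$ misses a given $M$-finite set of size less than $\min X$. One of the $\min X$ blocks does this.
\item[(iii)] $X'$ solves a given instance of $\Psf$ or $\RT^2_2$ on $X$. The hypothesis and Proposition~\ref{prop:bounds}(a) give an $\omega^n$-large$(\theta)$ solution for every standard $n$, and overspill gives a good one.
\end{itemize}

Build good sets $X_0\supseteq X_1\supseteq\cdots$, attending infinitely often to (i), to each $M$-finite set in (ii), and to each $M$-finite coloring in (iii). Let $I=\sup_i\min X_i$, and let $\Cod(M/I)$ consist of the intersections of $M$-finite sets with $I$. By (i) and (ii), $I$ is a semi-regular cut, so $(I,\Cod(M/I))\models\WKL_0$~\cite{kp}.

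Every coloring in this model is the restriction of an $M$-finite one. If it has $k\in I$ colors, then $k\leq\min X_i$ for large $i$. By (iii), some $X_j$ solves it, and $X_j\cap I$ is a solution unbounded in $I$. Thus the model satisfies $\RT^2_2+\Psf$. By (i), it satisfies $\forall x\exists y\forall z\,\theta$ with the parameter $A\cap I$. So $\WKL_0+\RT^2_2+\Psf$ does not prove the given sentence.
\end{proof}

For polynomial simulation we use the forcing interpretation of Le Hou\'erou and Patey~\cite[Section 4]{lp}, which adapts that of~\cite{kwy}. We need the following facts from their work.
\begin{itemize}
\item[(F1)] Their notion of largeness${}^*(\theta)$ implies largeness$(\theta)$ with the same exponent. Conversely, every $\omega^{n(n+1)/2}$-large$(\theta)$ set is $\omega^n$-large${}^*(\theta)$~\cite[Proposition 3.6]{lp}.
\item[(F2)] They define an extension $T_{\II}$ of $\RCA_0+\BSig_2$ with a predicate $\II$ for a proper cut closed under addition and multiplication. The theory $\RCA_0+\BSig_2$ polynomially simulates $T_{\II}$ for $\forall\Sigma^0_3$-sentences~\cite[Lemmas 4.2 and 4.3]{lp}.
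\item[(F3)] In $T_{\II}$, a \emph{condition} is an $\omega^x$-large${}^*(\theta)$ set $s$ with $x>\II$, taken together with $\theta$. Conditions are extended by passing to subsets, and sets are named by finite sets. A condition $s$ forces $v$ to lie in the generic cut if $s\cap[1,v]$ is not a condition. This is a polynomial forcing interpretation of $\WKL_0+\RT^2_2$, and it is polynomially $\forall\Sigma^0_3$-reflecting~\cite[Lemmas 4.5 and 4.6]{lp}.
\end{itemize}

\begin{proposition}\label{prop:simulation}
Suppose that there is a polynomial $Q$ such that $\RCA_0$ proves that, for all $\theta$ and $n\geq1$, every $\omega^{Q(n)}$-large$(\theta)$ set is $\Psf$-$\omega^n$-large$(\theta)$. Then $\RCA_0+\BSig_2$ polynomially simulates $\WKL_0+\RT^2_2+\Psf$ for $\forall\Sigma^0_3$-sentences.
\end{proposition}
\begin{proof}
A polynomial forcing interpretation that is polynomially reflecting for a class of sentences gives a polynomial simulation for that class~\cite[Theorem 1.17]{kwy}. Since $\Psf$ is a single sentence, by (F2) and (F3) it suffices to prove in $T_{\II}$ that every condition forces $\Psf$.

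Every condition $s$ contains two conditions $s_0<s_1$. If $s$ forces $v$ to lie in the generic cut, then $s_0\not\subseteq[1,v]$, and so $v<\max s_0<\min s_1$. Moreover, $s_1$ forces $\max s_0$ to lie in the generic cut. It follows that every condition $Y$ forces the set named by $Y$ to be infinite.

Let $s$ force that a given name is a coloring, with $k$ colors unless $\Psf=\TS^e$. By the previous paragraph, we may extend $s$ so that $k\leq\min s$. The name defines an instance on $s$, if we give color $0$ to the tuples on which it is undefined or out of range.

Say that $s$ is $\omega^x$-large${}^*(\theta)$ with $x>\II$. We may assume that $Q$ is increasing. Let $n$ be greatest such that $Q(n(n+1)/2)\leq x$. Then $n>\II$, because $\II$ is closed under polynomials. By (F1) and the hypothesis, the instance has an $\omega^n$-large${}^*(\theta)$ solution $Y\subseteq s$. So $Y$ is a condition extending $s$, and it forces that $Y$ is an infinite solution. In the case of $\TS^e$, the omitted color is below $\min Y$, so it is forced to lie in the generic cut.
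\end{proof}

\section{Proof speedup}\label{sec:speedup}

\subsection{Closure properties of a cut}

Order $\NN^n$ lexicographically, and let $\Jcut$ be the class of all $n$ such that $\NN^n$ has no infinite descending sequence. The theory $\RCA_0$ proves that $\Jcut$ contains $1$ and is closed downwards.

It also proves that $\Jcut$ is closed under addition. Indeed, in a descending sequence in $\NN^{a+b}$, either the first $a$ coordinates change infinitely often or they are eventually constant. These cases give a descending sequence in $\NN^a$ or in $\NN^b$, respectively.

Given a descending sequence $(\alpha_x)_{x\in\NN}$ in $\NN^N$ and $x<y$, let $\Delta(x,y)$ be the first coordinate at which $\alpha_x$ and $\alpha_y$ differ. For $x<y<z$ we have
\begin{equation}\label{eq:ultra}
\Delta(x,z)=\min\{\Delta(x,y),\Delta(y,z)\}.
\end{equation}
The values of $\Delta$ play the role that the levels played in Section~\ref{sec:combinatorics}.

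\begin{lemma}[$\RCA_0+\RT^2_h$]\label{lem:pairs}
If $N\geq1$ and $h(N)\in\Jcut$, then $N\in\Jcut$.
\end{lemma}
\begin{proof}
Suppose that $(\alpha_x)$ descends in $\NN^N$. Applying $\RT^2_h$ to $\Delta$ gives an infinite set $Y$ and a set $C$ of at most $h(N)$ coordinates with $\Delta([Y]^2)\subseteq C$. The restrictions of the $\alpha_y$ to $C$, for $y\in Y$, form a descending sequence in $\NN^{|C|}$.
\end{proof}

The next lemma combines the probabilistic lower bound of Erd\H{o}s~\cite{erdos} with the stepping-up coloring of Erd\H{o}s and Hajnal (see~\cite{ehr}).

\begin{lemma}\label{lem:triples}
For every standard $k\geq2$, the theory $\RCA_0+\TS^3_k$ proves that $m\in\Jcut$ implies $2^m\in\Jcut$.
\end{lemma}
\begin{proof}
Let $N=2^m$ and $L=2k(m+1)+1$. Since $\Jcut$ is closed under addition, $2L\in\Jcut$.

There is a coloring $\chi:[N]^2\to k$ that takes all $k$ colors on every set of size $L$. Indeed, $\binom L2=Lk(m+1)$ and $(1-1/k)^k\leq1/2$. So the proportion of colorings that omit some color on some set of size $L$ is at most
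\[
k\,N^L\,2^{-L(m+1)}=k\,2^{-L}<1 .
\]
This is a finite counting argument, available in $\RCA_0$.

Suppose that $(\alpha_x)$ descends in $\NN^N$. For $x<y<z$, put
\[
f(x,y,z)=\begin{cases}\chi\bigl(\Delta(x,y),\Delta(y,z)\bigr)&\text{if }\Delta(x,y)<\Delta(y,z),\\ 0&\text{otherwise.}\end{cases}
\]
Let $Y$ be an infinite set on which $f$ omits a color $i$. For $z\in Y$, let
\[
D(z)=\{\Delta(y,z):y\in Y,\ y<z\}.
\]

We claim that $|D(z)|<L$. Let $d<d'$ be elements of $D(z)$, say $d=\Delta(y,z)$ and $d'=\Delta(y',z)$. By~\eqref{eq:ultra}, $y<y'$ and $\Delta(y,y')=d$. Hence $\chi(d,d')=f(y,y',z)\neq i$. Thus $\chi$ omits $i$ on $D(z)$, which proves the claim.

Define $\rho(z)\in\NN^{2L}$ by listing the pairs $(d,\alpha_z(d))$ for $d\in D(z)$, in increasing order of $d$, and padding the list to $L$ pairs with $(N,0)$. Let $z<z'$ be consecutive in $Y$, and let $d=\Delta(z,z')$. By~\eqref{eq:ultra},
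\[
D(z')=\bigl(D(z)\cap[0,d)\bigr)\cup\{d\}.
\]
Since $\alpha_z$ and $\alpha_{z'}$ agree below $d$, the lists $\rho(z)$ and $\rho(z')$ have the same pairs with first entry less than $d$. The next pair of $\rho(z')$ is $(d,\alpha_{z'}(d))$. The next pair of $\rho(z)$ either is $(d,\alpha_z(d))$ or has first entry greater than $d$. In both cases $\rho(z')<\rho(z)$. So $\rho$ gives a descending sequence in $\NN^{2L}$, contradicting $2L\in\Jcut$.
\end{proof}

\subsection{Lower bounds on proof size}

Let $\Lg(x)$ be the $\Sigma_1$-formula stating that some interval $[3,b]$ is $\omega^x$-large. For standard $N$, let $b_N$ be the least $b$ that witnesses $\Lg(N)$.

The theory $\RCA_0$ proves that $x\in\Jcut$ implies $\Lg(x)$ (see~\cite[Section 3]{py}). The reason is that the sequence $\omega^x[3],\ \omega^x[3][4],\ \dots$ of Ketonen and Solovay descends below $\omega^x$ until it reaches $0$, and it reaches $0$ at $b$ exactly when $[3,b]$ has become $\omega^x$-large.

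The following is a quantitative form of Parsons' theorem on the provably total functions of $\ISig_1$. We prove it by a finite version of the construction of a semi-regular cut.

\begin{lemma}\label{lem:lower}
Let $\psi(u,x,y)$ be a first-order $\Delta_0$-formula. There is a constant $c$ with the following property. Suppose that $\forall x\exists y\,\psi(\underline m,x,y)$ has a proof of size $s$ in $\WKL_0+\RT^2_2$. Suppose also that $x_0\leq N$ and that $\psi(m,x_0,y)$ is false for all $y<b_N$. Then $N\leq2_{s^c}$.
\end{lemma}
\begin{proof}
By~\cite{kwy}, the sentence has a proof of size polynomial in $s$ in $\RCA_0$. Interpreting sets as $\Delta_1$-definable sets gives a proof of polynomial size from any fixed finite axiomatization of $\ISig_1$.

The theory $\ISig_1$ is equivalent to $\mathsf I\Delta_0$ together with strong collection~\cite[Chapter I]{hp}. So we may take as axioms finitely many true $\Pi_1$-sentences and finitely many sentences $\forall a,p\,\exists b\,\forall z\,R(a,p,b,z)$, where
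\[
R(a,p,b,z)\ \equiv\ \forall i\leq a\,\bigl(\eta(i,z,p)\to\exists y\leq b\ \eta(i,y,p)\bigr)
\]
and $\eta$ is $\Delta_0$.

Add relation symbols for the finitely many $\Delta_0$-formulas involved, including $\psi$ and each $R$. Add function symbols for the least witnesses of their bounded quantifiers. These symbols are defined by finitely many true universal sentences. All the function symbols so far are bounded, in terms of their largest argument, by one increasing polynomial $q$ with $q(v)\geq v+2$. Finally, add a constant $\dot x$ and a Skolem symbol $\beta$ for each collection axiom.

We now have a refutation, of size polynomial in $s$, of the following universal sentences:
\begin{itemize}
\item[(1)] finitely many true sentences that do not mention $\dot x$ or any $\beta$;
\item[(2)] the sentences $\forall a,p,z\ R(a,p,\beta(a,p),z)$;
\item[(3)] the sentence $\forall y\,\neg\psi(\underline m,\dot x,y)$.
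\end{itemize}
By Herbrand's theorem with the usual bound for cut elimination~\cite[Section 5]{pudlak}, some set of closed instances of these sentences is unsatisfiable and has total size at most $2_{s^{c'}}$, where $c'$ is a constant. List the closed terms occurring in it as $t_1,\dots,t_L$, with every term placed after its subterms.

Let $c_0$ be the constant of Lemma~\ref{lem:wide} for $g=q$ and for $\theta$ always true. It suffices to show that $N\leq4L+c_0$, so suppose otherwise. By (L2), the second block of $[3,b_N]$ lies strictly between $N$ and $b_N$. By Lemma~\ref{lem:wide}, it contains an $\omega^{2L}$-large set $X_0$ in which $q(v)<v'$ for all elements $v<v'$.

Interpret $\dot x$ as $x_0$, and give every symbol other than $\dot x$ and the $\beta$'s its usual meaning. We define the $\beta$'s on finitely many arguments, together with sets $X_0\supseteq\dots\supseteq X_L$, so that the following hold at stage $j$:
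\begin{itemize}
\item $X_j$ is $\omega^{2(L-j)}$-large;
\item the values of $t_1,\dots,t_j$ are defined and are at most $\min X_j$;
\item $R(a,p,\beta(a,p),z)$ holds for all $z\leq\max X_j$, whenever $\beta(a,p)$ is defined.
\end{itemize}

Given $X_j$, let $X'$ be one of its blocks, so that $\min X'>q(\min X_j)$. If the value of $t_{j+1}$ is already determined, then it is at most $\min X'$, and we put $X_{j+1}=X'$.

Otherwise $t_{j+1}$ requires a new value $\beta(a,p)$, with $a\leq\min X_j$. The set $X'$ has at least $a+2$ blocks. For each $i\leq a$, consider the least $y$ satisfying $\eta(i,y,p)$, if there is one. There are at most $a+1$ such numbers, so for some block $Y$ of $X'$ none of them lies in $[\min Y,\max Y]$. Put $\beta(a,p)=\min Y$ and $X_{j+1}=Y$. All three conditions are preserved.

At the end, extend the $\beta$'s arbitrarily. Every term has value at most $\min X_L$, which is less than $b_N$. So all the chosen instances of (1), (2) and (3) are true, a contradiction.
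\end{proof}

\subsection{Proofs of the main theorems}

We use Solovay's method of shortening cuts in the following form~\cite[Section 3]{pudlak}. Suppose that an extension of $\RCA_0$ proves $K(0)$ and $\forall j\,(K(j)\to K(j+1))$, for an arbitrary formula $K$. Then it proves $K(2_{\underline m})$ by a proof of size polynomial in $m$, which can be constructed in polynomial time.

\begin{proof}[Proof of Main Theorem~\ref{main1}]
Part (a) follows from Propositions~\ref{prop:bounds}(d) and~\ref{prop:conservation}. Part (c) follows from Propositions~\ref{prop:bounds}(c) and~\ref{prop:simulation}.

For (b), note that $\RT^e_{k,\ell}$ implies $\TS^3_{\ell+1}$ over $\RCA_0$: give each $e$-tuple the color of its first three elements. Let $K(j)$ be the formula $2_j\in\Jcut$. By Lemma~\ref{lem:triples}, $\RCA_0+\RT^e_{k,\ell}$ proves $K(0)$ and $\forall j\,(K(j)\to K(j+1))$. It therefore has proofs of size polynomial in $m$ of the $\Sigma_1$-sentences
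\[
\sigma_m\ \equiv\ \Lg\bigl(2_{2_{\underline m}}\bigr).
\]

Write $\sigma_m$ as $\exists y\,\psi(\underline m,y)$ for a fixed $\Delta_0$-formula $\psi$, in such a way that $y$ bounds the endpoint of the large interval. Apply Lemma~\ref{lem:lower} with a dummy variable $x$ and $N=2_{2_m}$. A proof of $\sigma_m$ of size $s$ in $\WKL_0+\RT^2_2$ must satisfy $2_{2_m}\leq2_{s^c}$ for a constant $c$. Hence $s\geq(2_m)^{1/c}$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main2}]
Since $h$ is unbounded, for every standard $n$ there is a standard $K\geq1$ with $h(K+1)\geq2n$. So (a) follows from Propositions~\ref{prop:bounds}(b) and~\ref{prop:conservation}. Under the hypothesis of (b), we may take $K=(2n)^d$ for all $n\geq1$, provably in $\RCA_0$. The bound is then a polynomial, and Proposition~\ref{prop:simulation} applies.

For (c), let $K(j)$ be the formula $\forall x\geq1\,(h^{(j)}(x)\in\Jcut\to x\in\Jcut)$. By Lemma~\ref{lem:pairs}, $\RCA_0+\RT^2_h$ proves $K(0)$ and $\forall j\,(K(j)\to K(j+1))$. So it proves both $K(2_{\underline m})$ and $\underline m\in\Jcut$ in size polynomial in $m$. The same is then true of
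\[
\tau_m\ \equiv\ \forall x\geq1\,\bigl(h^{(2_{\underline m})}(x)\leq\underline m\to\Lg(x)\bigr).
\]

Write $\tau_m$ as $\forall x\exists y\,\psi(\underline m,x,y)$ for a fixed $\Delta_0$-formula $\psi$, where $y$ either witnesses that the premise fails or bounds a witness for $\Lg(x)$. Let $m\geq1$ and $N=H^{(2_m)}(m)$. Since $h$ is nondecreasing and $h(H(y))\leq y$, we have $h^{(2_m)}(N)\leq m$. So every witness $y$ for $x_0=N$ is at least $b_N$. By Lemma~\ref{lem:lower}, a proof of $\tau_m$ of size $s$ in $\WKL_0+\RT^2_2$ satisfies $s^c\geq\log^*N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We have $H(y)\geq y$, so $H^{(2_m)}(m)\geq H(m)$. Given $F$, let $G(m)=2_{(F(m)+1)^m}+1$, and fix a program for $G$. Let $h(k)$ be the greatest $j\leq k$ such that, for all $i$ with $1\leq i<j$, the computation of $G(i)$ halts within $k$ steps with a value at most $k$. Then $h$ is slow, and $H(m)\geq G(m)-1$. The lower bound of Main Theorem~\ref{main2}(c) is thus at least $(F(m)+1)^{\varepsilon m}$. It exceeds $F(m)$ for large $m$.

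Now let $A$ be the diagonal Ackermann function. Let $h(k)$ be the greatest $j\leq k$ with $A(j)\leq k$, or $1$ if there is no positive such $j$. Then $h$ is slow and $H(m)\geq A(m)$. Conservation follows from Main Theorem~\ref{main2}(a) and the $\Pi_2$-conservation of $\RCA_0+\BSig_2$ over $\RCA_0$.

If $\PRA$ proved this conservation statement, some primitive recursive function would turn proofs of $\Pi_2$-sentences in $\RCA_0+\RT^2_h$ into proofs in $\RCA_0$. The sentences $\tau_m$ would then have $\RCA_0$-proofs of primitive recursive size. By Main Theorem~\ref{main2}(c), $A$ would be bounded by a primitive recursive function, which is false.
\end{proof}

\begin{remark}
The proof of Main Theorem~\ref{main1}(b) works for all $k>\ell\geq1$. The condition $\ell\geq w_{e-1}$ is used only for conservation. We have not proved upper bounds on proof size matching the non-elementary lower bounds, and Main Theorem~\ref{main2} does not settle every growth rate of $h$ between $\log k$ and $k^{\varepsilon}$.
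\end{remark}

\end{document}
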